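\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{Primary 42C10; Secondary 42A24, 46E30}
\keywords{Walsh--Paley system, de la Vall\'ee Poussin means, everywhere
divergence, Orlicz classes, Riesz products}

\begin{document}
\title[Divergence of de la Vall\'ee Poussin means]{A Short Proof of
Everywhere Divergence for de la Vall\'ee Poussin Means of Walsh--Fourier
Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

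\begin{abstract}
We give a short proof of Goginava's theorem on the convergence and the
everywhere divergence of de la Vall\'ee Poussin means of Walsh--Fourier
series. The divergent example is a sum of dilated polynomials, chosen
independently of each other and of the windows, and a single identity shows
that its means are unbounded. Inserting a different polynomial into the same
argument raises the exponent of the logarithm in the theorem from $1/2$ to
$3/4$.
\end{abstract}

\maketitle

\section{Introduction}

Since Kolmogorov's example \cite{Kolmogorov} of an everywhere divergent
trigonometric Fourier series, it has been asked how much integrability is
compatible with divergence. Konyagin \cite{Konyagin} found such series in
the classes $L_\omega$ with $\omega(t)=o(t\sqrt{\log t/\log\log t})$, and
Gabdullin \cite{Gabdullin} has recently removed the iterated logarithm. For
trigonometric de la Vall\'ee Poussin means, Leindler \cite{Leindler} gave a
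condition on the windows that ensures almost everywhere convergence for all
integrable functions, and Tandori \cite{Tandori} showed that it is necessary.

For the Walsh--Paley system, divergent series were obtained by Stein
\cite{Stein}, Schipp \cite{Schipp} and Moon \cite{Moon}, and Bochkarev
\cite{Bochkarev} reached $\omega(t)=o(t\sqrt{\log t})$. A Walsh version of
the Leindler--Tandori theorem for integrable functions is given by Goginava
and Mukhamedov \cite{GM}. This note concerns the Orlicz version, due to
Goginava \cite{Goginava}.

Throughout, $\lambda=\{\lambda_n\}_{n\ge1}$ is a nondecreasing integer
sequence with $1\le\lambda_n\le n$. If $S_k(f)$ are the Walsh partial sums
of $f\in L^1([0,1))$, the means in question are
\[
V_n^{(\lambda)}(f;x):=\frac1{\lambda_n+1}\sum_{k=n-\lambda_n}^{n}S_k(f;x).
\]
An Orlicz function is a continuous convex function
$\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The class
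$L_\omega([0,1))$ consists of the measurable $f$ with
$\int_0^1\omega(|f|)<\infty$.

\begin{theorem}[Goginava \cite{Goginava}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] If $n=O(\lambda_n)$, then $V_n^{(\lambda)}(f)\to f$ almost
everywhere for each $f\in L^1([0,1))$.
\item[(b)] If $\sup_n n/\lambda_n=\infty$ and $\omega$ is an Orlicz function
with
\begin{equation}\label{eq:half}
\omega(t)=o\bigl(t\sqrt{\log t}\bigr)\qquad(t\to\infty),
\end{equation}
then some $f\in L_\omega([0,1))$ satisfies
\[
\limsup_{n\to\infty}|V_n^{(\lambda)}(f;x)|=\infty
\qquad\text{for every }x\in[0,1).
\]
\end{itemize}
\end{theorem}

The proof of (b) in \cite{Goginava} is a gliding hump argument. Each block
polynomial has to outweigh all its predecessors, so its length and amplitude
are fixed by a recursion, and the earlier, current and later blocks are then
estimated separately. We look at the \emph{difference of two means}. All
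blocks but one cancel from it, and the identity \eqref{eq:key} replaces
these estimates and the recursion on amplitudes. What is left to prove is a
statement about one polynomial in which $\lambda$ does not occur. Part (a),
which \cite{Goginava} derives from Rodin's weak-type inequality for strong
means, needs only ordinary $(C,1)$ summability.

The proof of Theorem~\ref{thm:main} is given in Sections~\ref{sec:block}
and~\ref{sec:proof}. Section~\ref{sec:beyond} is not needed for it. There we
change the polynomial and obtain a stronger result.

\begin{theorem}\label{thm:beyond}
Theorem~\ref{thm:main}\textup{(b)} remains true when \eqref{eq:half} is
weakened to
\begin{equation}\label{eq:threequarters}
\omega(t)=o\bigl(t(\log t)^{3/4}\bigr)\qquad(t\to\infty).
\end{equation}
\end{theorem}

The choice $\omega(t)=t\sqrt{\log(1+t)}$ gives a negative answer to the
question at the end of \cite{Goginava}, whether this class guarantees almost
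everywhere convergence of the means. The choice $\lambda_n\equiv1$ improves
the exponent in Bochkarev's theorem.

\begin{remark}
The polynomial of Section~\ref{sec:block} is, up to dilation and a constant
factor, the one used in \cite{Goginava,GM}; we only shorten its analysis.
The use of spectral gaps to turn means into partial sums and the convexity
estimate for the sum of the blocks also come from \cite{Goginava}. Sums of
dilated polynomials are used for a related trigonometric problem in
\cite{Transfer}, there too with a gliding hump. Testing divergence on
differences, and writing a de la Vall\'ee Poussin mean through two Fej\'er
means, are classical devices. The sources for Theorem~\ref{thm:beyond} are
named in Section~\ref{sec:beyond}.
\end{remark}

\section{Preliminaries and a block polynomial}\label{sec:block}

For $j\ge0$ let $r_j(x):=(-1)^{\lfloor2^{j+1}x\rfloor}$. These functions are
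$1$-periodic, and on $[0,1)$ they are independent signs of mean zero. If
$n=\sum_j n_j2^j$ with $n_j\in\{0,1\}$, then $w_n:=\prod_j r_j^{n_j}$. Hence
\[
w_nw_k=w_{n\oplus k},\qquad w_k(2^mx)=w_{2^mk}(x),
\]
where $\oplus$ is addition of binary digits modulo $2$. We put
$\widehat f(k):=\int_0^1fw_k$ and $S_n(f):=\sum_{0\le k<n}\widehat f(k)w_k$,
so that $S_0(f)=0$. The spectrum of $f$ is the set of $k$ with
$\widehat f(k)\ne0$.

For an Orlicz function, $\omega(t)/t$ is nondecreasing by convexity.
Therefore $L_\omega\subset L^1$, and
\begin{equation}\label{eq:modular}
\int_0^1\omega(|g|)\le\frac{\omega(M)}{M}\,\|g\|_1
\qquad\text{whenever }|g|\le M.
\end{equation}

\begin{proposition}\label{prop:block}
Let $\omega$ be an Orlicz function satisfying \eqref{eq:half}, and let
$C>0$. There are $d\in\mathbb N$ and a Walsh polynomial $Q$ with spectrum in
$[0,2^d)$ such that
\begin{itemize}
\item[(i)] $\int_0^1\omega(C|Q|)\le1$;
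\item[(ii)] for every $x$ there are integers $2\le\ell<\ell'\le2^d$ with
$|S_{\ell'}(Q;x)-S_\ell(Q;x)|\ge\frac12$.
\end{itemize}
\end{proposition}

\begin{proof}
For $q\in\mathbb N$ put $N:=2^q$, $d:=2q$, $R:=(r_0+\dots+r_{q-1})/q$, and
\[
Q:=R\prod_{j=0}^{q-1}(1+r_jr_{q+j})
=R\sum_{v=0}^{N-1}w_{Nv}w_v
=\frac1q\sum_{v=0}^{N-1}\sum_{j=0}^{q-1}w_{Nv+(v\oplus2^j)}.
\]
The product lies between $0$ and $N$, and its average over
$r_q,\dots,r_{2q-1}$ is $1$. Thus $|Q|\le N$ and
$\|Q\|_1=\|R\|_1\le\|R\|_2=q^{-1/2}$. By \eqref{eq:modular} and
\eqref{eq:half},
\[
\int_0^1\omega(C|Q|)\le\frac{\omega(C2^q)}{2^q\sqrt q}\longrightarrow0
\qquad(q\to\infty),
\]
so (i) holds for large $q$.

Given $x$, choose $J\subset\{0,\dots,q-1\}$ with $\#J\ge q/2$ such that the
signs $r_j(x)$, $j\in J$, are all equal. Let $v:=\sum_{j\in J}2^j$. Then
$v\oplus2^j<v$ exactly when $j\in J$, and so
\[
S_{Nv+v}(Q)-S_{Nv}(Q)=\frac1q\,w_{Nv}w_v\sum_{j\in J}r_j.
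\]
At $x$ the right-hand side has modulus $\#J/q\ge\frac12$, which is (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Fine's theorem \cite{Fine} states that $\frac1n\sum_{k=1}^nS_k(f)\to f$
almost everywhere for every $f\in L^1([0,1))$. (A proof is recalled in the
appendix.) So for almost every $x$ the sums
$T_n:=\sum_{0\le k<n}(S_k(f;x)-f(x))$ satisfy $\max_{k\le n+1}|T_k|=o(n)$,
and
\[
V_n^{(\lambda)}(f;x)-f(x)=\frac{T_{n+1}-T_{n-\lambda_n}}{\lambda_n+1}
=\frac{o(n)}{\lambda_n+1}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
For each $d$ there are arbitrarily large $m$ with $\lambda_{2^{m+d}}<2^m$.
Indeed, take a large $n$ with $n/\lambda_n>2^{d+1}$ and define $m$ by
$2^{m+d}\le n<2^{m+d+1}$; then $\lambda_{2^{m+d}}\le\lambda_n<2^m$.

For $a\ge1$ let $Q_a$ and $d_a$ be given by Proposition~\ref{prop:block}
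with $C=a2^a$. Choose positive integers $m_a$ with
\begin{equation}\label{eq:m}
\lambda_{2^{m_a+d_a}}<2^{m_a},\qquad m_{a+1}\ge m_a+d_a,
\end{equation}
and set
\[
f(x):=\sum_{a=1}^\infty a\,Q_a(2^{m_a}x).
\]
By convexity, monotone convergence, periodicity and (i),
\[
\int_0^1\omega\Bigl(\sum_{a=1}^\infty a|Q_a(2^{m_a}x)|\Bigr)dx
\le\sum_{a=1}^\infty2^{-a}\int_0^1\omega(a2^a|Q_a|)\le1.
\]
Since $L_\omega\subset L^1$, the series converges almost everywhere and in
$L^1$. Its sum $f$ lies in $L_\omega$, and $\widehat f$ can be computed term
by term.

Fix $a$ and write $B:=2^{m_a}$. The terms before the $a$th have spectrum in
$[0,B)$, and the spectra of the terms after it consist of multiples of
$2^{d_a}B$. The part of the Walsh series of $f$ with frequencies in
$[B,2^{d_a}B)$ is therefore
\[
a\sum_{1\le k<2^{d_a}}\widehat{Q_a}(k)\,w_{kB}.
\]
In particular, for $2\le\ell\le2^{d_a}$ the sums $S_n(f)$ with
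$(\ell-1)B<n\le\ell B$ all coincide. As $\lambda_{\ell B}<B$ by
\eqref{eq:m}, we get $V_{\ell B}^{(\lambda)}(f)=S_{\ell B}(f)$. Hence, for
all $x$ and all $2\le\ell<\ell'\le2^{d_a}$,
\begin{equation}\label{eq:key}
V_{\ell'B}^{(\lambda)}(f;x)-V_{\ell B}^{(\lambda)}(f;x)
=a\bigl(S_{\ell'}(Q_a;Bx)-S_\ell(Q_a;Bx)\bigr).
\end{equation}
By (ii) at the point $Bx$, the right-hand side has modulus at least $a/2$
for some $\ell,\ell'$. So for every $x$ and every $a$ there is $n>2^{m_a}$
with $|V_n^{(\lambda)}(f;x)|\ge a/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:beyond}}\label{sec:beyond}

Condition \eqref{eq:half} entered Section~\ref{sec:proof} only through
Proposition~\ref{prop:block}, so it suffices to prove that proposition under
\eqref{eq:threequarters}.

We again use a Riesz product with a new Rademacher function in each factor,
as in Schipp's example \cite{Schipp}; see also \cite[Ch.~4]{SWS}. It combines
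the sign selection of Section~\ref{sec:block} with a second device: a group
of digits contributes only when a short label in front of it has a
prescribed value. Gabdullin \cite{Gabdullin} uses such a device for single
digits to reach the exponent $1/2$ for the trigonometric system. It is also
akin to the low-rank randomized equality tests in \cite{AW}. The gain comes
from using the two devices together.

Recall that $S_{2^j}(g)$ is the conditional expectation of $g$ given
$r_0,\dots,r_{j-1}$, and put $\Delta_jg:=S_{2^{j+1}}(g)-S_{2^j}(g)$. We have
$k\oplus n<n$ exactly when $2^j\le k<2^{j+1}$ for some $j$ with $n_j=1$. This
gives the well-known formula
\begin{equation}\label{eq:transform}
S_n(w_ng)=w_n\sum_{j:\,n_j=1}\Delta_jg.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:block} under
\eqref{eq:threequarters}]
Let $q=2^s$ be large and $p:=q(s+q)$. Divide $\{0,\dots,p-1\}$ into $q$
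consecutive groups of length $s+q$. Let $h_i\in\{\pm1\}^s$ be the vector of
the $r_j$ at the first $s$ places of the $i$th group, and let $A_i$ be the
set of its last $q$ places. Put $\varphi_i:=1$ where
$\sum_{j\in A_i}r_j\ge0$, and $\varphi_i:=-1$ elsewhere.

\smallskip
\emph{An exceptional set.} The functions
$X_i:=\sum_{j\in A_i}|\Delta_j\varphi_i|$ are independent, since $X_i$
depends only on the $r_j$ with $j\in A_i$. By the inequalities of
Cauchy--Schwarz and Bessel, $\int_0^1X_i^2\le q$. Khinchin's inequality gives
\[
\int_0^1X_i\ge\sum_{j\in A_i}\int_0^1r_j\Delta_j\varphi_i
=\int_0^1\varphi_i\sum_{j\in A_i}r_j
=\Bigl\|\sum_{j\in A_i}r_j\Bigr\|_1\ge\sqrt{q/3}.
\]
So $X:=X_1+\dots+X_q$ has mean at least $q^{3/2}/\sqrt3$ and variance at most
$q^2$. By Chebyshev's inequality, the set $Z:=\{X<q^{3/2}/2\}$ has measure
$O(1/q)$.

\smallskip
\emph{The polynomial.} For $1\le i\le q$ and $h\in\{\pm1\}^s$, put
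$g_{i,h}:=\varphi_i$ where $h_i=h$, and $g_{i,h}:=1$ elsewhere. As
$\int_0^1\varphi_i\ge0$, the common mean $\rho$ of these functions is at
least $1-1/q$, and so $\frac13<\rho^{q-1}\le1$. List the $q^2$ functions
$g_{i,h}$ and the $q^2$ functions $r_j$, $j\in A:=\bigcup_iA_i$, as
$u_0,\dots,u_{M-1}$, where $M:=2q^2$. All of them are $\pm1$-valued functions
of $r_0,\dots,r_{p-1}$. Define
\[
P:=\prod_{k=0}^{M-1}(1+u_kr_{p+k}),\qquad
Q:=6q^{-3/2}P+r_{p+M}\mathbf 1_Z,\qquad d:=p+M+1.
\]
The two summands of $Q$ have spectra in $[0,2^{d-1})$ and $[2^{d-1},2^d)$,
respectively.

\smallskip
\emph{Proof of \textup{(i)}.} We have $0\le P\le2^M$ and $\int_0^1P=1$. Since
$\omega(y+z)\le\omega(2y)+\omega(2z)$, it follows from \eqref{eq:modular} and
\eqref{eq:threequarters} that
\[
\int_0^1\omega(C|Q|)\le\frac{\omega(12C\,2^M)}{q^{3/2}\,2^M}+\omega(2C)|Z|
=\frac{o(M^{3/4})}{q^{3/2}}+O(1/q)\longrightarrow0\qquad(q\to\infty).
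\]

\smallskip
\emph{Proof of \textup{(ii)}.} If $x\in Z$, take $\ell=2^{d-1}$ and
$\ell'=2^d$. Now fix $x\notin Z$ and consider the function
$G:=\prod_{i=1}^qg_{i,h_i(x)}$. Its factors depend on different groups. Let
$j\in A_i$. On the dyadic interval of length $2^{-j}$ containing $x$, the
first $i-1$ factors are constant signs and the $i$th equals $\varphi_i$. In
both $S_{2^j}(G)$ and $S_{2^{j+1}}(G)$, each later factor averages to $\rho$.
Hence
\[
|\Delta_jG(x)|=\rho^{q-i}|\Delta_j\varphi_i(x)|
\ge\tfrac13|\Delta_j\varphi_i(x)|.
\]
Keeping either the positive or the negative terms, we find $J\subset A$ with
\[
\Bigl|\sum_{j\in J}\Delta_jG(x)\Bigr|\ge\frac{X(x)}6\ge\frac{q^{3/2}}{12}.
\]
Put $n:=\sum_{j\in J}2^j$, so that $1\le n<2^p$. Multiplying out $P$ gives
\[
P=\sum_{v=0}^{2^M-1}w_{2^pv}\,U_v,\qquad U_v:=\prod_{k:\,v_k=1}u_k,
\]
where each $U_v$ has spectrum in $[0,2^p)$. By the choice of the $u_k$, we
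have $w_nG=U_v$ for some $v\ge1$. For this $v$, \eqref{eq:transform} yields
\[
\bigl|S_{2^pv+n}(Q;x)-S_{2^pv}(Q;x)\bigr|
=6q^{-3/2}\,|S_n(w_nG;x)|\ge\tfrac12.\qedhere
\]
\end{proof}

\begin{question}
Does Theorem~\ref{thm:beyond} hold with some exponent larger than $3/4$?
\end{question}

\appendix
\section{Fine's theorem}

For completeness we recall a proof of the classical fact used in part (a). It
is a form of Schipp's maximal function argument; see \cite{SWS}.

Let $\sigma_nf:=\frac1n\sum_{k=1}^nS_k(f)
=\frac1n\sum_{k<n}(n-k)\widehat f(k)w_k$. Let $\tau_j$ change the binary digit
of $x$ that determines $r_j$, and put
\[
M_sf(x):=\sup_{i\ge s}S_{2^i}(|f|;\tau_{i-s}x)\qquad(s\ge0).
\]
If $M_sf(x)>t$, then $x\in\tau_jI$, where $I$ is a maximal dyadic interval on
which $|f|$ has mean greater than $t$, $|I|=2^{-b}$, and $j\ge b-s$. Since
$\tau_jI=I$ for $j\ge b$, we get $|\{M_sf>t\}|\le(s+1)\|f\|_1/t$.

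Split $[0,n)$ into the intervals $[p,p+2^i)$, where $n_i=1$ and
$p=\sum_{j>i}n_j2^j$. The part of the series of $f$ over such an interval is
$F=w_pS_{2^i}(w_pf)$, so $|F|\le S_{2^i}(|f|)$. On that interval,
$n-k=c+\sum_{j<i}2^{j-1}(-1)^{k_j}$ with a constant $0<c<2^{i+1}$. Its
contribution to $n\sigma_nf$ is therefore
$cF+\sum_{j<i}2^{j-1}F\circ\tau_j$. Summing over $i$ gives
$|\sigma_nf|\le2\sum_{s\ge0}2^{-s}M_sf$, whence
\[
\bigl|\{\sup_n|\sigma_nf|>8t\}\bigr|
\le\sum_{s\ge0}\bigl|\{M_sf>(3/2)^st\}\bigr|\le\frac{9\|f\|_1}{t}.
\]
Walsh polynomials $g$ are dense in $L^1$ and satisfy $\sigma_ng\to g$.
Applying the last inequality to $f-g$ and letting $\|f-g\|_1\to0$ shows that
$\sigma_nf\to f$ almost everywhere.

\begin{thebibliography}{99}

\bibitem{AW} J. Alman and R. Williams, \emph{Probabilistic rank and matrix
rigidity}, arXiv:1611.05558.

\bibitem{Bochkarev} S. V. Bochkarev, \emph{Everywhere divergent Fourier
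series with respect to the Walsh system and with respect to multiplicative
systems}, Russian Math. Surveys \textbf{59} (2004), 103--124.

\bibitem{Fine} N. J. Fine, \emph{Ces\`aro summability of Walsh--Fourier
series}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 588--591.

\bibitem{Gabdullin} M. R. Gabdullin, \emph{Further results on everywhere
divergent Fourier series}, arXiv:2612.06220.

\bibitem{Goginava} U. Goginava, \emph{de la Vall\'ee Poussin means of
Walsh--Fourier expansions}, arXiv:2605.05135.

\bibitem{Transfer} U. Goginava, \emph{A transfer principle for divergent
subsequence Ces\`aro means in Orlicz spaces}, arXiv:2612.03676.

\bibitem{GM} U. Goginava and F. Mukhamedov, \emph{Dyadic martingale
transforms and weighted Walsh--Carleson operators}, arXiv:2605.07667.

\bibitem{Kolmogorov} A. N. Kolmogorov, \emph{Une s\'erie de
Fourier--Lebesgue divergente partout}, C. R. Acad. Sci. Paris \textbf{183}
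(1926), 1327--1329.

\bibitem{Konyagin} S. V. Konyagin, \emph{On everywhere divergence of
trigonometric Fourier series}, Sb. Math. \textbf{191} (2000), 97--120.

\bibitem{Leindler} L. Leindler, \emph{On summability of Fourier series},
Acta Sci. Math. (Szeged) \textbf{29} (1968), 147--162.

\bibitem{Moon} K. H. Moon, \emph{An everywhere divergent Fourier--Walsh
series of the class $L(\log^+\log^+L)^{1-\varepsilon}$}, Proc. Amer. Math.
Soc. \textbf{50} (1975), 309--314.

\bibitem{Schipp} F. Schipp, \emph{\"Uber die Divergenz der
Walsh--Fourierreihen}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.
\textbf{12} (1969), 49--62.

\bibitem{SWS} F. Schipp, W. R. Wade and P. Simon, \emph{Walsh Series: An
Introduction to Dyadic Harmonic Analysis}, Akad\'emiai Kiad\'o, Budapest,
1990.

\bibitem{Stein} E. M. Stein, \emph{On limits of sequences of operators},
Ann. of Math. (2) \textbf{74} (1961), 140--170.

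\bibitem{Tandori} K. Tandori, \emph{On the divergence of de la Vall\'ee
Poussin means of Fourier series}, Anal. Math. \textbf{5} (1979), 149--166.

\end{thebibliography}
\end{document}
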